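\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\JS}{\ve_{\rm JS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Osc}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp John--Nirenberg inequalities in the plane]{Sharp John--Nirenberg inequalities of the line fail in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the exact decay rate in the John--Str\"omberg form of the John--Nirenberg inequality on an interval, and prove that the rate is strictly smaller in every dimension $n\ge2$. In the same dimensions, the sharp one-dimensional distribution estimates for $\BMO^p$, $1\le p\le3$, and for logarithms of $A_\infty$ weights are false. Also, decreasing rearrangement can increase every $\BMO^p$ norm and every Muckenhoupt or Gehring characteristic. All examples are defined on the whole of $\rn$. They come from a set for which even a fractional rising sun lemma fails. The obstruction is Dehn's theorem on tiling by squares.
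\end{abstract}

\maketitle

\section{Preliminaries and main results}\label{main}

Cubes and boxes are closed and have sides parallel to the axes. We write $\av{\varphi}Q$ for the average of $\varphi$ over $Q$, and $d_E(Q)=|E\cap Q|/|Q|$ for the density of a set $E$ in $Q$. For $p>0$ and $0<s<\frac12$, let
\begin{align*}
\|\varphi\|_{\BMO^p}&=\sup_Q\av{|\varphi-\av{\varphi}Q|^p}Q^{1/p},\\
\|\varphi\|_{\BMO_{0,s}}&=\sup_Q\,\inf\big\{\alpha\ge0:\ d_{\{|\varphi-c|>\alpha\}}(Q)\le s\ \text{ for some }c\in\R\big\}.
\end{align*}
The suprema are over all cubes in $\rn$, or over all subcubes of a given cube; we indicate the domain in parentheses. The second functional is due to John \cite{john} and Str\"omberg \cite{stromberg}, who showed that it also defines $\BMO$. It plays the role of the endpoint $p=0$.

In dimension one, the best constants in the John--Nirenberg inequality \cite{jn} are well understood. The exact exponential rate for $\BMO^p$ was found by Korenovskii \cite{kor} for $p=1$, by Slavin and Vasyunin \cite{sv,sv2} for $p\ge2$, and by Slavin \cite{slavin} for $1<p<2$. Sharp weak-type forms are in \cite{lerner,vv}, and transference from an interval to the line is studied in \cite{sz2}. This theory depends on Riesz's rising sun lemma or on Vasyunin's splitting lemma \cite{vas}, and both are one-dimensional.

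Some of the sharp constants persist in every dimension if cubes are replaced with arbitrary boxes (see \cite{kls,bdg}) or with the heat kernel \cite{slz}. For cubes, Xie \cite{xie} has recently shown that the rate can be chosen independently of $n$, by answering a question of Cwikel, Sagher, and Shvartsman \cite{css}. The problem of optimal constants for $n\ge2$ is recorded as open in \cite{xie}, and so is the related problem of the norm of the decreasing rearrangement in \cite{svz,bdg}. The simplest possible answer would be that the one-dimensional theory holds unchanged on $\rn$. We show that it fails already for $n=2$.

\subsection{Main results for BMO}
Let $\JS(s,n)$ be the supremum of those $\ve$ for which there is a constant $C$ such that
\[
|\{x\in J:\ |\varphi(x)-m|>\lambda\}|\le Ce^{-\ve\lambda}|J|,\qquad\lambda\ge0,
\]
whenever $J\subset\rn$ is a cube, $\|\varphi\|_{\BMO_{0,s}(J)}\le1$, and $m$ is a median of $\varphi$ on $J$. This is the John--Nirenberg constant of $\BMO_{0,s}$.

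\begin{theorem}\label{tJS}
Let $0<s<\frac12$. Then
\[
\JS(s,1)=\frac12\arsinh\frac{1-s}{2s},
\]
and this rate is attained. For every $n\ge2$,
\[
\JS(s,n)<\JS(s,1).
\]
More precisely, there are $c>0$, $\ve<\JS(s,1)$, and a function $\varphi\ge0$ supported in the unit cube, such that $\|\varphi\|_{\BMO_{0,s}(\rn)}\le1$ and $|\{\varphi>\lambda\}|\ge ce^{-\ve\lambda}$ for all $\lambda\ge0$.
\end{theorem}

For the usual norms, the sharp bound on the distribution function changes with the dimension.

\begin{theorem}\label{tweak}
Let $1\le p\le3$ and $0<\lambda<1$. If $J$ is an interval and $\|\varphi\|_{\BMO^p(J)}\le1$, then
\begin{equation}\label{weak}
\frac1{|J|}|\{x\in J:\ \varphi(x)-\av{\varphi}J\ge\lambda\}|\le1-\frac\lambda2,
\end{equation}
and this is sharp. For every $n\ge2$ there are a cube $J\subset\rn$ and a function $\varphi$ with $\|\varphi\|_{\BMO^p(\rn)}\le1$ for which \eqref{weak} is false.
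\end{theorem}

Let $\varphi^*$ be the decreasing rearrangement of $\varphi\ge0$, a function on $\R_+$. In dimension one, $\|\varphi^*\|_{\BMO^p}\le\|\varphi\|_{\BMO^p}$ for $p=1$ by the theorem of Klemes \cite{klemes}, and for $p=2$ by \cite{sz1}.

\begin{theorem}\label{trearr}
For every $n\ge2$ and $p>0$ there is a bounded, compactly supported function $\varphi\ge0$ such that
\[
\|\varphi^*\|_{\BMO^p(\R_+)}>\|\varphi\|_{\BMO^p(\rn)}.
\]
\end{theorem}

\subsection{Main results for weights}
For real numbers $a>b$ and a weight $w$, let
\[
[w]_{a,b}=\sup_Q\av{w^a}Q^{1/a}\av{w^b}Q^{-1/b},
\]
where the mean of order $0$ is the geometric mean. The pairs $(1,\frac1{1-p})$, $(1,0)$, and $(p,1)$ give the characteristics of $A_p$, $A_\infty$, and the reverse H\"older class $RH_p$. As usual, $[w]_{A_1}=\sup_Q\av wQ/\operatorname{ess\,inf}_Qw$. On an interval, rearrangement does not increase these characteristics; see \cite{bsw,sz1} and the references in \cite{svz}.

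\begin{theorem}\label{tweights}
Let $n\ge2$ and $C>1$, and let $[\,\cdot\,]$ be either $[\,\cdot\,]_{a,b}$ or $[\,\cdot\,]_{A_1}$. There is a bounded weight $w\ge1$ on $\rn$, equal to $1$ outside the unit cube, with $[w]\le C<[w^*]$.
\end{theorem}

For $A_1$ weights defined only on a square, a counterexample goes back to \cite{bsw}.

Given $C>1$, let $\xi^-<0<\xi^+$ be the roots of $e^{-\xi}=C(1-\xi)$. Slavin \cite{slavin} proved the following sharp estimate for functions on an interval $J$ with $[e^\varphi]_{A_\infty}\le C$:
\begin{equation}\label{ainf}
\frac1{|J|}|\{x\in J:\ \varphi(x)-\av{\varphi}J\ge\lambda\}|\le1-\frac\lambda{\xi^+-\xi^-},\qquad0<\lambda<-\xi^-.
\end{equation}

\begin{theorem}\label{tainf}
For every $n\ge2$, $C>1$, and $\lambda\in(0,-\xi^-)$, inequality \eqref{ainf} is false for some cube $J$ and some $\varphi$ with $[e^\varphi]_{A_\infty(\rn)}\le C$.
\end{theorem}

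In \cite{slavin}, \eqref{ainf} follows from Jensen's inequality for a locally concave function on a non-convex domain, which is obtained from Vasyunin's lemma. It is suggested there that the lemma may have no counterpart in higher dimensions. Theorem~\ref{tainf} shows that the Jensen inequality itself fails, even if the $A_\infty$ condition is imposed on all cubes of $\rn$.

Finally, let $Mf(x)$ be the supremum of $\av{|f|}Q$ over the cubes containing $x$ in their interior. On the line, $\int_{\{Mf>1\}}|f|\le|\{Mf>1\}|$ for integrable $f$.

\begin{theorem}\label{tmax}
For every $n\ge2$ there is a bounded, compactly supported $f\ge0$ on $\rn$ with $\int_{\{Mf>1\}}f>|\{Mf>1\}|$.
\end{theorem}

\subsection{The connection with the rising sun lemma}
For a set, Riesz's lemma reads as follows (see \cite{klemes,kls}). Suppose that $J$ is an interval and $d_E(J)\le t<1$, where $t>0$. Then almost all of $E\cap J$ is covered by non-overlapping subintervals $I\subset J$ with $d_E(I)=t$.

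The literal analog for subsquares of a square is false by a simple example \cite{kls}. That example does not decide the questions above, for two reasons. On $\rn$, the cubes are not confined to a given cube. Moreover, applications do not need disjoint cubes, since weighted families serve equally well.

We construct a set $E$ for which no weighted family exists. By duality, $E$ carries a function $g$ whose integral is positive, although its average is negative on every cube in which $E$ has density close to $t$. Suppose that $t$ is the density at which $\chi_E$ oscillates most. Then $\chi_E+\ve g$ has a larger integral than $\chi_E$, but no larger norm. Repeating this gain at every scale changes the rate in Theorem~\ref{tJS}.

Section~\ref{geom} states the geometric theorems, and Section~\ref{proofs} derives the results above from them. Section~\ref{tilings} shows that a certain perforated plane has no fractional tiling by squares touching the holes. Section~\ref{duality} converts this into the geometric theorems.

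\section{The main geometric theorems and discussion}\label{geom}

Let $A\subset\rn$ be closed. A cube $Q\subset A$ that meets $\partial A$ is called a \emph{touching cube} of $A$. Points of $\partial A$ count as degenerate touching cubes; the average of a function over a point is its value there.

\begin{theorem}\label{tA}
Let $n\ge2$ and $0<d<1$. There are a finite union of boxes $A\subset(0,1)^n$ with $|A|>d$, a function $\psi\in C_c(\rn)$ with $\int_A\psi>0$, and $\delta_0\in(0,1)$, such that:
\begin{enumerate}
\item $\av\psi Q\le-2$ for every touching cube of $A$; in particular, $\psi\le-2$ on $\partial A$;
\item $\av{\psi\chi_A}Q\le-1$ for every cube with $1-\delta_0\le d_A(Q)<1$.
\end{enumerate}
\end{theorem}

For $S\subset\Z^n$, a set $E\subset(0,1)^n$, and a function $g$ supported in $(0,1)^n$, let
\[
E^S=\bigcup_{z\in S}(E+z),\qquad g^S=\sum_{z\in S}g(\,\cdot-z).
\]
A step function is a finite linear combination of indicators of boxes, up to a null set.

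\begin{theorem}\label{tE}
Let $n\ge2$, $0<d<t<1$, and $\kappa>0$. There are a finite union of boxes $E\subset(0,1)^n$ with $|E|>d$, a step function $g$ vanishing off $E$ with $\av gE=\kappa$, and $\eta>0$, such that for every $S\subset\Z^n$ and every cube $Q\subset\rn$,
\begin{equation}\label{key}
|d_{E^S}(Q)-t|\le\eta\quad\Longrightarrow\quad\av{g^S}Q\le-1.
\end{equation}
\end{theorem}

\subsection{Discussion}
Theorem~\ref{tE} rules out a positive measure $\pi$ on the cubes with $d_E(Q)=t$ such that $\int\chi_Q\,d\pi(Q)=1$ almost everywhere on $E$. Indeed, such a measure would give $\int g=\int(\int_Qg)\,d\pi\le0$. No restriction on the overlaps outside $E$ is needed here.

The mechanism is easiest to see in the plane with a lattice of tiny square holes. A large square resting on top of a hole, together with a large square below the hole, leaves long thin gaps that no touching square can fill. This forces the squares to form pinwheels, each square having a vertex near a hole. As the holes shrink, such configurations become rigid and can use only finitely many squares per period. For a suitable lattice this contradicts Dehn's theorem \cite{dehn}.

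The argument uses compactness and gives no numerical size for the gains. We do not compute $\JS(s,n)$ for $n\ge2$. Nor do we decide whether the exponential rate for $\BMO^p(\R^2)$, $p\ge1$, equals the one-dimensional rate. The extremal function in Theorem~\ref{tJS} is a staircase, whose constraints are tight at isolated levels that can be perturbed one at a time. For $\BMO^p$ the extremal is the logarithm, whose constraints are tight at a continuum of levels, and our perturbation does not apply.

\section{All non-geometric proofs}\label{proofs}

In this section we assume Theorems~\ref{tA} and~\ref{tE}. We begin with a perturbation lemma. For bounded functions on a probability space, let $\Osc$ be one of the functionals
\[
\Osc_p(\varphi)=\ave{|\varphi-\ave\varphi|^p}^{1/p},\qquad
\Osc_{a,b}(\varphi)=\tfrac1a\log\ave{e^{a\varphi}}-\tfrac1b\log\ave{e^{b\varphi}},
\]
where $p>0$, $a>b$, and a term of order $0$ means $\ave\varphi$. We write $\Osc(\varphi;Q)$ when the space is a cube $Q$. For $h>0$, let $\Phi(\tau,h)=\Osc(h\chi_F)$, where $F$ has probability $\tau$. Let $N=N(h)$ be the maximum of $\Phi(\,\cdot\,,h)$ on $[0,1]$, and let $T$ be the set where it is attained.

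The function $\Phi(\,\cdot\,,h)$ is continuous, vanishes at $0$ and $1$, and is positive and real-analytic in between. Hence $T$ is a finite subset of $(0,1)$. For $\Osc_3$ we have $\Phi^3=h^3v(1-2v)$ with $v=\tau(1-\tau)\le\frac14$. Since $\Osc_p\le\Osc_3$ for $p\le3$, it follows that
\begin{equation}\label{half}
T=\{\tfrac12\}\quad\text{and}\quad N=h/2\qquad\text{for }\Osc_p,\ p\le3.
\end{equation}

\begin{lemma}\label{pert}
Fix $h,\theta,c,B>0$. The following holds for all small $\ve>0$, uniformly over probability spaces, events $F$ of probability $\tau$, and functions $u$ with $|u|\le B$.
\begin{enumerate}
\item If $\dist(\tau,T)>\theta$, or if $\ave{(\chi_F-\tau)u}\le-c$, then $\Osc(h\chi_F+\ve u)\le N$.
\item If $\tau\in T$ and $\ave{(\chi_F-\tau)u}\ge c$, then $\Osc(h\chi_F+\ve u)>N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may decrease $\theta$ so that the closed $\theta$-neighborhood of $T$ lies in $(0,1)$. As $\ve\to0$, we have $\Osc(h\chi_F+\ve u)\to\Phi(\tau,h)$ uniformly. This settles the case $\dist(\tau,T)>\theta$.

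If $\dist(\tau,T)\le\theta$, then $|h\chi_F-h\tau|$ is bounded away from zero. So $\Osc$ is uniformly smooth near $h\chi_F$ in the supremum norm. Its differential at $h\chi_F$ is integration against a function that is constant on $F$ and on its complement. The differential vanishes on constants and takes the value $\partial_h\Phi$ on $\chi_F$. Therefore
\[
\Osc(h\chi_F+\ve u)=\Phi(\tau,h)+\ve\,\frac{\partial_h\Phi(\tau,h)}{\tau(1-\tau)}\,\ave{(\chi_F-\tau)u}+O(\ve^2).
\]
It remains to note that $\partial_h\Phi>0$. This is clear for $\Osc_p$. For $\Osc_{a,b}$ it holds because $\tau e^{ah}/(1-\tau+\tau e^{ah})$ is strictly increasing in $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tJS}]
Let $K=(1-s)/s>1$ and define $q\in(0,1)$ by $q^{-1}-q=K$. The asserted one-dimensional rate is $\frac12\log\frac1q$. Call a closed interval of length $2$ a \emph{window} for $Q$ if $\varphi$ takes values in it on a subset of $Q$ of density at least $1-s$. The infimum in the definition of the $\BMO_{0,s}$ functional is attained, by compactness. So $\|\varphi\|_{\BMO_{0,s}}\le1$ means that every cube has a window.

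\smallskip\noindent\emph{Step 1: the estimate on an interval.}
Suppose that $\|\varphi\|_{\BMO_{0,s}(J)}\le1$ and that $0$ is a median on $J$. Let $a_k$ be the density of $\{\varphi>2k\}$ in $J$. A window for $J$ contains $0$, so $a_0\le\frac12$ and $a_1\le s$.

Fix $k\ge1$ and $s'\in(s,1-s)$. Use the rising sun lemma to cover $\{\varphi>2k\}$ by non-overlapping intervals $I$ in which it has density $s'$. Their total length is $a_k|J|/s'$. A window for $I$ cannot lie in $(-\infty,2k]$, since $s'>s$. It cannot lie in $(2k,\infty)$, since $s'<1-s$. Hence it lies in $(2k-2,2k+2]$. Summing over $I$ and letting $s'\to s$ gives
\[
a_{k-1}-a_{k+1}\ge Ka_k.
\]
Equivalently, $a_k+qa_{k+1}\le q(a_{k-1}+qa_k)$. Since $a_0+qa_1\le1$, we get $a_k\le q^k$. The same applies to $-\varphi$, so $|\{|\varphi|>\lambda\}|\le2q^{\lambda/2-1}|J|$.

\smallskip\noindent\emph{Step 2: sharpness on an interval.}
Let $\varphi=2\sum_{k\ge1}\chi_{(0,q^k)}$ on $[0,1]$. Its distribution decays at the asserted rate, so it suffices to find a window for each $[x,y]\subset[0,1]$. By scaling, assume that $y>q$. If $[0,2]$ is not a window, then $q^2-x>s(y-x)$. Since $q-q^3=Kq^2$ and $K>1$, the part of $[x,y]$ where $2\le\varphi\le4$ then has length
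\[
q-\max(x,q^3)\ge K(q^2-x)>(1-s)(y-x).
\]
Thus $[2,4]$ is a window.

\smallskip\noindent\emph{Step 3: the construction for $n\ge2$.}
Let $t=s/q$. Then
\begin{equation}\label{tq}
qt=s,\qquad(1-q^2)t=1-s,
\end{equation}
and so $t=1-s+sq\in(q,1)$. Apply Theorem~\ref{tE} with this $t$, with $d=q$, and with $\kappa=q/2$. For small $\ve>0$ put
\[
\rho=q\chi_E+\ve g,\qquad q'=q+\ve\kappa,\qquad q''=\tfrac12(q+q'),\qquad\delta=\ve q/4.
\]
We have $0<\rho<|E|$ on $E$ and $\int\rho=q'|E|$.

We construct sets $E_1\supset E_2\supset\cdots$ of the form $E_k=h_kE^{S_k}$, with $S_k$ finite, and numbers $r_1>r_2>\dots>0$. We write $g_k(x)=g^{S_k}(x/h_k)$ and $\rho_k=q\chi_{E_k}+\ve g_k$, so that $\int\rho_k=q'|E_k|$. The construction will ensure that:
\begin{enumerate}
\item[(a)] every cube meeting both $E_{k+1}$ and $\rn\setminus E_k$ has side at least $r_k$;
\item[(b)] every cube $Q$ of side at least $r_k$ satisfies
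\[
d_{E_{k+1}}(Q)\le\av{\rho_k}Q+\delta,\qquad\av{\rho_{k+1}}Q\le q'\av{\rho_k}Q+\delta;
\]
\item[(c)] $q''|E_k|\le|E_{k+1}|\le|E|\,|E_k|$.
\end{enumerate}

Start with $E_1=E$. Given $E_k$, divide it into finitely many boxes on which $\rho_k$ is constant. Move all faces of these boxes inward by $r_k$. Choose $r_k$ so small that the union $G$ of the smaller boxes satisfies $\int_G\rho_k>q''|E_k|$.

Now consider the grid of mesh $h$. Among the cells contained in each smaller box, select an evenly distributed proportion $\beta=\rho_k/|E|<1$. For instance, select the cells $h(z+[0,1]^n)$ with $\lfloor\beta(z_1+1)\rfloor>\lfloor\beta z_1\rfloor$. Let $E_{k+1}$ consist of one scaled copy of $E$ in each selected cell. As $h\to0$,
\[
|E_{k+1}\cap Q|\to\int_{Q\cap G}\rho_k,\qquad\int_Q\rho_{k+1}\to q'\int_{Q\cap G}\rho_k,
\]
uniformly over all cubes $Q$. So (a)--(c) hold for a small enough $h=h_{k+1}$.

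Let $\varphi=2\sum_{k\ge1}\chi_{E_k}$. By (c), $\varphi$ is integrable and $|\{\varphi\ge2k\}|\ge|E|(q'')^{k-1}$. Since $q''>q$, it remains to find a window for every cube.

\smallskip\noindent\emph{Step 4: the windows.}
Given $Q$, let $k\ge1$ be the first index with $Q\not\subset E_k$. Then $\varphi\ge2k-2$ on $Q$. If $Q$ misses $E_{k+1}$, then $[2k-2,2k]$ is a window. Otherwise the side of $Q$ is at least $r_k>r_{k+1}$.

Let $\tau=d_{E_k}(Q)$ and $\gamma=\av{g_k}Q$, so that $\av{\rho_k}Q=q\tau+\ve\gamma\le1$. Let $P_1$ and $P_2$ be the densities in $Q$ of the sets where $\varphi$ lies outside $[2k-2,2k]$ and outside $[2k,2k+2]$, respectively. By \eqref{tq} and (b), used for $k$ and for $k+1$,
\begin{align*}
P_1&=d_{E_{k+1}}(Q)\le s+q(\tau-t)+\ve\gamma+\ve q/4,\\
P_2&=1-\tau+d_{E_{k+2}}(Q)\le1-\tau+q'\av{\rho_k}Q+2\delta\\
&\le s-(1-q^2)(\tau-t)+\ve q(\gamma+1).
\end{align*}
If $|\tau-t|\le\eta$, then $\gamma\le-1$ by \eqref{key}. Hence $P_1\le s$ when $\tau\le t$, and $P_2\le s$ when $\tau\ge t$. If $|\tau-t|>\eta$, the same conclusions follow from $|\gamma|\le\|g\|_\infty$, provided that $\ve$ was chosen small in terms of $q$, $\eta$, and $\|g\|_\infty$.
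\end{proof}

\begin{proof}[Proof of Theorems~\ref{tweak} and~\ref{tainf}]
We first prove \eqref{weak} on an interval. Let $m=\av\varphi J+\lambda$ and let $\tau$ be the density of $\{\varphi<m\}$ in $J$. We need $\tau\ge\lambda/2$, so we may assume that $\tau<\frac12$. Cover $\{\varphi<m\}$ by non-overlapping intervals $I$ in which it has density $\frac12$. On each of them $m$ is a median, so $\av{|\varphi-m|}I\le\av{|\varphi-\av\varphi I|}I\le1$. Thus
\[
\lambda|J|\le\int_J(m-\varphi)_+\le\sum|I|=2\tau|J|.
\]
Equality holds for $\varphi=-2\chi_F$ with $d_F(J)=\lambda/2$. This function is admissible by \eqref{half}.

We construct the two counterexamples together. For Theorem~\ref{tweak}, take $\Osc=\Osc_p$, $h=2$, and $t=\frac12$, so that $N=1$. For Theorem~\ref{tainf}, take $\Osc=\Osc_{0,-1}$, $h=\xi^+-\xi^-$, and $t=-\xi^-/h$. Note that $\Osc_{0,-1}(-\varphi)=\Osc_{1,0}(\varphi)$. Since $e^{-h}=(1-\xi^+)/(1-\xi^-)$,
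\[
e^{\Phi(\tau,h)}=\Big(1-\frac{\tau h}{1-\xi^-}\Big)e^{\tau h}.
\]
This has its only maximum at $\tau=t$, where it equals $C$. In both cases $T=\{t\}$ and $0<\lambda<ht$, and the bound to be violated is $1-\lambda/h$.

Apply Theorem~\ref{tE} with $d=\lambda/h$ and $\kappa=1$, taking $\eta<1-t$, and let $\varphi=-(h\chi_E+\ve g)$. If $\tau=d_E(Q)$ is within $\eta$ of $t$, then
\[
\av{(\chi_E-\tau)g}Q=(1-\tau)\av gQ\le-(1-t-\eta).
\]
By Lemma~\ref{pert}, $\Osc(-\varphi;Q)\le N$ for all cubes if $\ve$ is small. So $\varphi$ is admissible. Since $h|E|>\lambda$, there is a cube $J\supset[0,1]^n$ with $\lambda|J|=(h+\ve)|E|$, that is, with $\av\varphi J=-\lambda$. Then $\varphi-\av\varphi J=\lambda$ on $J\setminus E$. This set has density $1-\lambda/(h+\ve)>1-\lambda/h$ in $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trearr}, and of Theorem~\ref{tweights} for the pairs $(a,b)$]
Fix $\Osc$ and $h$. We will find a bounded $\varphi\ge0$, supported in the unit cube, and an interval $I$, such that
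\begin{equation}\label{goal}
\sup_Q\Osc(\varphi;Q)\le N<\Osc(\varphi^*;I).
\end{equation}
This gives Theorem~\ref{trearr}. For Theorem~\ref{tweights}, take $w=e^\varphi$ and choose $h$ with $N(h)=\log C$. Such an $h$ exists because $N$ is continuous, $N(h)\le h$, and $N(h)\to\infty$. To see the last fact, use $\tau=\frac12$ if $ab\le0$, use $\tau=e^{-bh}$ if $b>0$, and argue symmetrically if $a<0$.

Take $A$, $\psi$, and $\delta_0$ from Theorem~\ref{tA}, and let $t=\min T$. Choose $t'\in(t,1)$ with $T\cap(t,t']=\emptyset$ and $t/t'>1-\delta_0$. For a small $\omega>0$, let
\[
F=\{x\in A:\ x_1\in\omega\Z+[0,t'\omega]\},\qquad
v=\psi_+\chi_A-\frac{t'-t}{t'(1-t)}\,\psi_-\chi_F,
\]
where $\psi=\psi_+-\psi_-$. The function $\psi_+\chi_A$ is continuous, because $\psi<0$ on $\partial A$. For a cube $Q$ write $\tau=d_F(Q)$. We claim that for each $\gamma>0$ there is $\theta>0$ such that, for all small $\omega$,
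\begin{equation}\label{cov}
\dist(\tau,T)\le\theta\quad\Longrightarrow\quad\av{(\chi_F-\tau)v}Q\le\gamma.
\end{equation}

By uniform continuity there is $r_0>0$, independent of $\omega$, with the following property. On each cube of side at most $r_0$, the function $v$ is within $\gamma$ of $c_1-c_2\chi_F$ for some constants $c_1$ and $c_2\ge0$. This proves \eqref{cov} for such cubes.

Uniformly over the remaining cubes, $\tau=t'd_A(Q)+o(1)$ as $\omega\to0$. In particular, for small $\theta$ and $\omega$ the hypothesis of \eqref{cov} forces $|\tau-t|\le\theta$, and hence $1-\delta_0<d_A(Q)<1$. Moreover,
\begin{align*}
\av{(\chi_F-\tau)v}Q&=(t'-\tau)\av{\psi_+\chi_A}Q-(t'-t)\frac{1-\tau}{1-t}\av{\psi_-\chi_A}Q+o(1)\\
&=(t'-t)\av{\psi\chi_A}Q+O(\theta)+o(1).
\end{align*}
The first term is negative by Theorem~\ref{tA}(2), and \eqref{cov} follows.

Now let $u=v-c\chi_F$. As $\omega\to0$,
\[
\int(\chi_F-t)u\to(t'-t)\int_A\psi-c(1-t)t'|A|.
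\]
Fix $c>0$ so that this limit is positive. Next fix $\gamma<\frac c2\min_{\tau\in T}\tau(1-\tau)$, and then small $\theta$ and $\omega$. By \eqref{cov}, $\av{(\chi_F-\tau)u}Q\le-\gamma$ whenever $\dist(\tau,T)\le\theta$. We may also assume that $\int(\chi_F-t)u>0$ and $|F|/t>|A|$.

For small $\ve$, the function $\varphi=h\chi_F+\ve u$ is non-negative, and Lemma~\ref{pert}(1) gives the first inequality in \eqref{goal}. Let $I=(0,|F|/t)$. The distribution of $\varphi^*$ on $I$ equals that of $\varphi$ on any set of measure $|I|$ containing $A$. In such a set $F$ has density $t$, so Lemma~\ref{pert}(2) gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmax}, and of Theorem~\ref{tweights} for $A_1$]
Take $A$ and $\psi$ from Theorem~\ref{tA} and let $f=(1+\ve\psi)\chi_A$, with $\ve$ small. By part (2) of that theorem, $\av fQ\le d_A(Q)$ if $1-\delta_0\le d_A(Q)<1$. If $d_A(Q)<1-\delta_0$, then $\av fQ\le d_A(Q)+\ve\|\psi\|_\infty<1$. So the set $\Omega=\{Mf>1\}$ lies in $A$. Since $f\le1$ almost everywhere off $\Omega$,
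\[
\int_\Omega(f-1)\ge\int_A(f-1)>0.
\]

Next let $w=Cf$ on $A$ and $w=1$ elsewhere. For small $\ve$ we have $w\ge1$, and the two bounds above give $\av wQ\le C$ whenever $d_A(Q)<1$. If $Q\subset A$, then $\av wQ/\inf_Qw=1+O(\ve)\le C$. Thus $[w]_{A_1}\le C$. On the other hand, the intervals $(0,r)$ with $r\downarrow|A|$ show that $[w^*]_{A_1}\ge\av wA>C$.
\end{proof}

\section{Pinwheels and the non-existence of tilings}\label{tilings}

Consider the lattice and the torus
\[
\Lambda=\{(\sqrt2\,j,k):\ j,k\in\Z,\ j\equiv2k\ ({\rm mod}\ 5)\},\qquad\T=\R^2/\Lambda.
\]
The rectangle $R=[0,5\sqrt2]\times[0,1]$ is a fundamental domain. We identify functions on $\T$ with periodic functions. We need two properties of $\Lambda$.

\begin{itemize}
\item[(L1)] A square whose interior misses $\Lambda$ has side at most $3\sqrt2<5$.
\item[(L2)] No non-zero vector of $\Lambda$ has the form $(r,0)$, $(0,r)$, or $(r,\pm r)$ with $|r|\le3\sqrt2$.
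\end{itemize}

For (L1), the interior of a larger square contains the points $(\sqrt2j,k)$ for three consecutive $j$ and three consecutive $k$. Then $j-2k$ takes seven consecutive values, one of which is divisible by $5$. For (L2), non-zero horizontal and vertical lattice vectors have length at least $5$, and there are no diagonal ones because $\sqrt2$ is irrational.

For $0<\ell<1$, let
\[
X_\ell=\R^2\setminus\bigcup_{z\in\Lambda}\big(z+(0,\ell)^2\big).
\]
The squares of side at most $3\sqrt2$, including points and taken modulo $\Lambda$, form the compact space $\T\times[0,3\sqrt2]$. On this space $Q\mapsto\av\zeta Q$ is continuous for each $\zeta\in C(\T)$. By (L1), the touching squares of $X_\ell$ form a closed subset $\mathcal T_\ell$ of it. The main result of this section is the following.

\begin{lemma}\label{notiling}
If $\ell$ is small enough, there is no probability measure $m$ on $\mathcal T_\ell$ such that
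\begin{equation}\label{tile}
\int\av\zeta Q\,dm(Q)=\av\zeta{X_\ell/\Lambda}\qquad\text{for all }\zeta\in C(\T).
\end{equation}
\end{lemma}

The proof has two ingredients. The first is a test function that penalizes a square for touching a hole far from its own vertices.

\begin{lemma}\label{pin}
Let $L\ge6$, $H=(0,1)^2$, and $W=[-L,L+1]^2$. There is a step function $P$ vanishing off $W\setminus H$, with $\int P=-24/L$, such that every square $Q$ disjoint from $H$ satisfies:
\begin{enumerate}
\item $\int_QP\le\frac12$;
\item $\int_QP\le0$ if $Q$ meets $\partial H$;
\item $\int_QP\le0$ if $Q$ has no vertex in $W$;
\item $\int_QP\le-1$ if $Q$ meets $\partial H$ and has no vertex in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
\alpha=\chi_{(0,1)}-\tfrac12\chi_{(-1,0)\cup(1,2)},\qquad\beta=\tfrac1L\chi_{(-L,0)\cup(1,L+1)},\qquad V=[-1,2]^2\setminus H,
\]
and set
\[
P_0(x)=\beta(x_1)\alpha(x_2)+\alpha(x_1)\beta(x_2),\qquad P=P_0-\tfrac3L\chi_V.
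\]
Since $\int\alpha=0$ and $|V|=8$, we have $\int P=-24/L$.

Let $Q=I\times J$ have side $r$. The function $P$ is invariant under the symmetries of $H$, so we may assume that $I\subset[1,\infty)$. Write $\alpha(I)=\int_I\alpha$, and similarly for $\beta$. Then
\[
\int_QP_0=\beta(I)\alpha(J)+\alpha(I)\beta(J),\qquad\alpha(I)\le0,\qquad0\le\beta(I)\le\frac{\min(r,L)}L.
\]
If $Q$ meets $\partial H$, then $I=[1,1+r]$ and $J$ meets $[0,1]$, so $|Q\cap V|\ge\min(r,1)^2$.

Suppose first that $r<3$. Then
\[
\int_QP_0\le\frac rL\min(r,1)\le\frac3L\min(r,1)^2,
\]
which gives (1) and (2).

Suppose that $r\ge3$. If $J$ meets $(0,1)$, it contains $(-1,0)$ or $(1,2)$. Hence $\alpha(J)\le\frac12$ in every case, which gives (1). If $Q$ meets $\partial H$, then $\alpha(I)=-\frac12$ and $\beta(J)\ge(\min(r,L)-1)/L$. Thus $\int_QP_0\le\frac1{2L}$, which gives (2).

Finally, suppose that $Q$ meets $W$ but has no vertex there. The left endpoint of $I$ lies in $[1,L+1]$, so $J$ must contain $[-L,L+1]$. Then $\alpha(J)=0$, $\beta(J)=2$, and $\int_QP_0=2\alpha(I)$. This is non-positive, and it equals $-1$ if $Q$ meets $\partial H$. This proves (3) and (4).
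\end{proof}

The second ingredient excludes the limiting configuration. Its last step is the additive-function proof of Dehn's theorem \cite{dehn,hadwiger}, which allows weights.

\begin{lemma}\label{dehn}
There is no probability measure $m$ on the squares of side at most $3\sqrt2$ with a vertex in $\Lambda$ such that $\int\av\zeta Q\,dm=\av\zeta\T$ for all $\zeta\in C(\T)$.
\end{lemma}

\begin{proof}
Suppose that $m$ exists. The identity says that two measures on $\T$ coincide, so it holds for all bounded Borel functions $\zeta$. In particular, the degenerate square $\{0\}$ has no mass.

For $\sigma\in\{\pm1\}^2$, let $Q_\sigma(r)$ be the square with opposite vertices $0$ and $r\sigma$. The measure $|R|\,dm/|Q|$ yields four positive measures $\mu_\sigma$ on $(0,3\sqrt2]$ such that
\begin{equation}\label{mu}
\sum_\sigma\int\Big(\int_{Q_\sigma(r)}\zeta\Big)\,d\mu_\sigma(r)=\int_\T\zeta.
\end{equation}
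Taking for $\zeta$ the indicator of $Q_\sigma(r_0)+\Lambda$, with $r_0$ small, gives $\mu_\sigma([r_0,3\sqrt2])\le1$. So the measures $\mu_\sigma$ are finite. Now take $\zeta=\partial_1\partial_2U$ with $U\in C^\infty(\T)$:
\begin{equation}\label{corners}
\sum_\sigma\sigma_1\sigma_2\int\big[U(r\sigma)-U(r\sigma_1,0)-U(0,r\sigma_2)+U(0)\big]\,d\mu_\sigma(r)=0.
\end{equation}

This says that a finite signed measure on $\T$ vanishes. It is a sum of measures carried by the images of four bounded segments through $0$, with directions $(1,0)$, $(0,1)$, $(1,1)$, and $(1,-1)$. Any two of these images meet in a finite set. Off these finite sets, the terms on the segment of direction $(1,1)$ are all positive, and those on the segment of direction $(1,-1)$ are all negative. Nothing can cancel them, so they are zero. Each point of $\T$ has finitely many preimages in a bounded segment. Hence every $\mu_\sigma$ has finite support.

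By \eqref{mu}, there are therefore finitely many squares $Q_i$, with sides $r_i$, and weights $c_i>0$, such that the $\Lambda$-periodization of $f=\sum c_i\chi_{Q_i}$ equals $1$ almost everywhere.

Choose a $\mathbb Q$-linear map $\vartheta:\R\to\R$ with $\vartheta(1)=1$ and $\vartheta(\sqrt2)=-1$. For a step function $f$, the distribution $\partial_1\partial_2f$ is a finitely supported measure. Let $D(f)$ be the integral of $\vartheta(x_1)\vartheta(x_2)$ against it. Then $D$ is linear, and its value on the indicator of an $a\times b$ rectangle is $\vartheta(a)\vartheta(b)$. So $D$ is translation invariant. Cutting our $f$ along the lattice translates of $R$ and moving the pieces into $R$, we obtain
\[
0\le\sum c_i\vartheta(r_i)^2=D(f)=D(\chi_R)=-5,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{notiling}]
Suppose that measures $m_\ell$ satisfying \eqref{tile} exist along a sequence $\ell\to0$. As before, \eqref{tile} extends to bounded Borel functions. Since $\partial X_\ell$ has area zero, degenerate squares have no mass.

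Apply Lemma~\ref{pin} with $L=\ell^{-1/2}$, and put
\[
\zeta(x)=\sum_{z\in\Lambda}\ell^{-2}P\Big(\frac{x-z}\ell\Big),\qquad W_z=z+\ell W.
\]
The sets $W_z$ shrink to the points $z$. By (L2), for small $\ell$ no square in $\mathcal T_\ell$ has vertices in two different sets $W_z$. Let $\mathcal B_\ell$ consist of the squares in $\mathcal T_\ell$ with no vertex in any $W_z$.

By parts (3) and (4) of Lemma~\ref{pin}, $\int_Q\zeta\le-1$ for $Q\in\mathcal B_\ell$. Any other touching square $Q$ has vertices in exactly one $W_z$. If $Q$ touches the hole at $z$, then $\int_Q\zeta\le0$ by (2) and (3). If it touches another hole, then $\int_Q\zeta\le\frac12-1$ by (1), (3), and (4). Since $|Q|\le18$, \eqref{tile} gives
\[
-\frac{24}{L(|R|-\ell^2)}=\int\av\zeta Q\,dm_\ell\le-\frac1{18}\,m_\ell(\mathcal B_\ell).
\]
So $m_\ell(\mathcal B_\ell)\to0$.

Let $m$ be a weak-$*$ limit point of the measures $m_\ell$. The distance from $\Lambda$ to the vertex set of $Q$ is a continuous function of $Q$, and its integral against $m_\ell$ tends to zero. Hence $m$ is carried by squares with a vertex in $\Lambda$. Passing to the limit in \eqref{tile} contradicts Lemma~\ref{dehn}.
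\end{proof}

\section{Duality and the construction of the sets}\label{duality}

\begin{proof}[Proof of Theorem~\ref{tA}]
Fix $\ell$ so small that Lemma~\ref{notiling} applies and $1-\ell^2/|R|>d$. As $m$ ranges over the probability measures on $\mathcal T_\ell$, the functionals on the left of \eqref{tile} form a convex, weak-$*$ compact set of measures on $\T$. This set does not contain the functional on the right. By the Hahn--Banach theorem, some continuous function separates them strictly. After adding a constant and rescaling, we obtain $\psi_0\in C(\T)$ with
\[
\av{\psi_0}{X_\ell/\Lambda}>0,\qquad\av{\psi_0}Q\le-2\quad\text{for all }Q\in\mathcal T_\ell.
\]

Let $B=[-r,r]^n$, where $r$ is large and no edge of a hole lies on a line $x_1=\pm r$ or $x_2=\pm r$. Then $A=(X_\ell\times\R^{n-2})\cap B$ is a finite union of boxes. Take a continuous function $\phi$ with values in $[0,1]$, equal to $1$ within $\ell^\infty$-distance $5$ of $\partial B$ and to $0$ beyond distance $6$. On $B$, define
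\[
\psi(x)=\psi_0(x_1,x_2)-(\|\psi_0\|_\infty+2)\phi(x),
\]
and extend $\psi$ to a function in $C_c(\rn)$.

A touching cube $Q$ of $A$ has side less than $5$, by (L1). Either it meets $\partial B$, and then $\psi\le-2$ on $Q$, or its projection to the plane is a touching square of $X_\ell$. In both cases $\av\psi Q\le-2$. As $r\to\infty$,
\[
\av\psi A\to\av{\psi_0}{X_\ell/\Lambda}>0,\qquad\frac{|A|}{(2r+2)^n}\to1-\frac{\ell^2}{|R|}>d.
\]
Fix a large $r$ and rescale $[-r-1,r+1]^n$ to the unit cube. This proves everything except (2).

If (2) fails for every $\delta_0$, there are cubes $Q_j$ with $d_A(Q_j)<1$, $d_A(Q_j)\to1$, and $\av{\psi\chi_A}{Q_j}>-1$. These cubes meet $\partial A$ and have bounded sides. A subsequence converges to a touching cube $Q$, possibly degenerate. Along it,
\[
\av{\psi\chi_A}{Q_j}=\av\psi{Q_j}+o(1)\to\av\psi Q\le-2,
\]
a contradiction.
\end{proof}

To obtain $E$, we fill $A$ with fine stripes of density $t$ and add finitely many tiny solid cubes, which carry a discrete version of $\psi$. A cube that meets the center of a solid cube has an excess of density. It can lose this excess only by protruding slightly from $A$, so it is almost a touching cube. Fine-scale mixing of this kind is also used in \cite{sz2}.

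\begin{proof}[Proof of Theorem~\ref{tE}]
Take $A$ and $\psi$ from Theorem~\ref{tA}, with $t|A|>d$.

\smallskip\noindent\emph{Step 1: discretization.}
Let $Y$ be the intersection of $A$ with a translate of $\nu\Z^n$ that avoids $\partial A$, and let $c_y=\nu^n\psi(y)$ for $y\in Y$. If $\nu$ is small, then $\sum c_y>0$, and
\begin{equation}\label{disc}
\sum_{y\in Y\cap Q}(c_y)_+-\sum_{y\in Y\cap\operatorname{int}Q}(c_y)_-\le0\qquad\text{for every touching cube }Q.
\end{equation}
Indeed, there is $r_0>0$ such that $\psi<0$ on all touching cubes of side at most $r_0$. For larger touching cubes, the left side of \eqref{disc} converges uniformly to $\int_Q\psi\le-2r_0^n$ as $\nu\to0$. Fix such a $\nu$.

\smallskip\noindent\emph{Step 2: the solid cubes.}
For small $\rho>0$, let $D_y$ and $D_y'$ be the cubes centered at $y\in Y$ with sides $2\rho$ and $\rho$. The cubes $D_y$ are disjoint and lie in the interior of $A$. Put
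\[
D=\bigcup_yD_y,\qquad D'=\bigcup_yD'_y,\qquad g_0=\rho^{-n}\sum_yc_y\chi_{D'_y},\qquad f=t\chi_{A\setminus D}+\chi_D.
\]
For small $\rho$ we have $\int f\le\frac12t(1+|A|)<t$. Since $f^S\le f^{\Z^n}$, there are $r_1\ge1$ and $\eta_0>0$, independent of $\rho$ and $S$, such that $\av{f^S}Q<t-2\eta_0$ for all cubes of side greater than $r_1$. Let
\[
\eta=\min\Big\{\eta_0,\ \frac t2,\ \frac{1-t}4\Big(\frac\rho{2r_1}\Big)^n\Big\}.
\]
We claim that the following holds if $\rho$ is small.

\begin{quote}
$(*)$ Suppose that $0\in S$, that $Q$ meets $D'$ and has side at least $\rho/2$, and that $|\av{f^S}Q-t|\le2\eta$. Then $Q\subset(0,1)^n$ and $\int_Qg_0\le0$.
\end{quote}

Such a cube has side at most $r_1$ and satisfies $|Q\cap D|\ge(\rho/2)^n$. Consider the identity
\[
(\av{f^S}Q-t)|Q|=(1-t)|Q\cap D^S|-t|Q\setminus A^S|.
\]
By the choice of $\eta$, it implies
\[
0<|Q\setminus A^S|\le C\rho^n,
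\]
with $C$ independent of $\rho$ and $S$. In particular, $Q$ meets $\partial A$. Since it also meets $D'$, its side is bounded below independently of $\rho$.

Suppose that $(*)$ fails for cubes $Q_j$ along a sequence $\rho_j\to0$. A subsequence converges to a non-degenerate cube $Q$ that meets $\partial A$ and lies in $A^{\Z^n}$. The integer translates of $A$ are separated from one another, so $Q\subset A$. Thus $Q$ is a touching cube of $A$.

For large $j$, the cube $Q_j$ lies in $(0,1)^n$, contains $D_y'$ for each $y\in\operatorname{int}Q$, and misses $D_y'$ for each $y\notin Q$. So $\int_{Q_j}g_0$ is at most the left side of \eqref{disc}, and is therefore non-positive. This contradiction proves $(*)$. Fix $\rho$, and with it $\eta$.

\smallskip\noindent\emph{Step 3: the stripes.}
Let
\[
E=D\cup\{x\in A:\ x_1\in\omega\Z+[0,t\omega]\}.
\]
The set $A\setminus D$ is a finite union of boxes up to a null set. So the integral of $\chi_E-f$ over an arbitrary box is $O(\omega)$, uniformly. A cube of side $r$ meets at most $(r+2)^n$ unit cells. We can therefore fix $\omega$ so that $|E|>d$ and
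\[
|d_{E^S}(Q)-\av{f^S}Q|\le\eta
\]
for all $S$ and all cubes of side at least $\rho/2$.

Suppose that $|d_{E^S}(Q)-t|\le\eta$. We show that $\int_Qg_0^S\le0$. This is clear if $Q$ misses $(D')^S$. Otherwise we may translate so that $0\in S$ and $Q$ meets $D'$. If the side of $Q$ were less than $\rho/2$, we would have $Q\subset D\subset E$, which is impossible since $\eta<1-t$. So $(*)$ applies and gives $\int_Qg_0^S=\int_Qg_0\le0$.

Finally, let
\[
g=c\,g_0-\frac2t\chi_E,
\]
where $c>0$ is chosen so that $\av gE=\kappa$. This is possible because $\int g_0>0$. For the cubes just considered,
\[
\av{g^S}Q\le-\frac2t(t-\eta)\le-1,
\]
which is \eqref{key}.
\end{proof}

\end{document}
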